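\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Approximate Association without Dissociation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  An association set of a graph is a set of vertices whose deletion leaves a disjoint union of cliques. You, Wang, and Cao approximated the minimum association set within ratio $2.5$ in $O(mn)$ time, using modular decomposition and a reduction to the dissociation set problem. We give a short, self-contained proof of their theorem. It rests on one observation: every other neighbor of the middle vertex of an induced $P_3$ can replace a vertex of this $P_3$. By changing a single step of the algorithm, we also obtain ratio $2$ in $O(mn)$ time. This ratio was previously achieved in $O(n^4)$ time, with a much longer proof.
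\end{abstract}

\section{Introduction}
A graph is a \emph{cluster graph} if each of its components is a clique. Such graphs describe similarity data that fall perfectly into groups \cite{bsy}. When the data are imperfect, one may try to repair them by discarding a few objects. The \emph{association set} problem, also known as \emph{cluster vertex deletion}, asks for the fewest vertices whose removal turns a given graph into a cluster graph.

Like every vertex deletion problem for a nontrivial hereditary property, it is NP-hard \cite{ly}. Since the only obstruction is $P_3$, the induced path on three vertices, ratio $3$ is immediate. The first improvement was the following theorem. Throughout, the input graph has $n$ vertices and $m$ edges. Isolated vertices can be discarded beforehand, so we take $n=O(m)$.

\begin{theorem}[You, Wang, and Cao \cite{ywc}]\label{thm:main}
  The association set problem can be approximated within ratio $2.5$ in $O(mn)$ time.
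\end{theorem}

The original proof removes five kinds of small subgraphs, analyzes the modular decomposition of what remains, and calls an algorithm of Tu and Zhou \cite{tz} on a weighted triangle-free quotient graph. The time bound requires a further procedure with many cases. Fiorini, Joret, and Schaudt \cite{fjs} lowered the ratio to $7/3$ and then to $9/4$. Aprile, Drescher, Fiorini, and Huynh \cite{adfh} reached ratio $2$, which is best possible under the unique games conjecture. Their algorithm takes $O(n^4)$ time, a bound still used in recent work \cite{fan}. The simplest route to ratio $2.5$ that we know of is sketched, without a time bound, in \cite[Section~1.2]{adfh}. It contracts twins, removes all triangles by a weighting lemma for cliques from \cite{fjs}, and then applies a second weighting to stars.

Our proof needs no decomposition, no contraction, and no reduction to triangle-free graphs. Take any $P_3$ and look at the neighbors of its middle vertex. If they are all twins of vertices of the path, then no minimal solution contains the whole path. Any other neighbor can be exchanged into the path, and this gives five vertices, counted with repetition, of which every solution contains two. Either outcome supports a local ratio step, and both are found by one scan of the graph. The complete proof occupies Sections~\ref{sec:pre}--\ref{sec:time} and invokes no outside result.

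Section~\ref{sec:two}, which is not needed for Theorem~\ref{thm:main}, replaces this step by a short recursion and proves more.

\begin{theorem}\label{thm:two}
  The association set problem can be approximated within ratio $2$ in $O(mn)$ time.
\end{theorem}

Both algorithms also work with vertex weights, provided that an arithmetic operation on weights is counted as one step.

Several ingredients are borrowed. The local ratio technique is standard \cite{bbfr}. Its use for this problem, together with the facts on minimal solutions behind Proposition~\ref{prop:minimal}, comes from \cite{fjs}. Our five vertices form a $P_3$ containing a ``diagonal'' in the sense of \cite{fvst}; as we recall, this pattern also underlies the $5/2$ integrality gap bound in \cite{adfh}. In Section~\ref{sec:two}, the inequality we aim for is that of a ``centrally $2$-good'' weighting \cite{adfh}, and the clique case is a form of the clique lemma of \cite{fjs}. To our knowledge, the new parts are the exchange argument that finds a step at an arbitrary $P_3$, and the recursion of Lemma~\ref{lem:recursion} with its $O(m)$-time implementation. This recursion replaces the analysis of wheels, chordal neighborhoods, and clique trees in \cite{adfh}.

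\section{Preliminaries}\label{sec:pre}
Graphs are finite, simple, and undirected. A set $X\subseteq V(G)$ is an \emph{association set} if $G-X$ is a cluster graph, or equivalently, if $X$ meets every induced $P_3$. It is \emph{minimal} if no vertex can be dropped from it. We write $N[v]$ for the closed neighborhood of $v$. Vertices $u$ and $u'$ are \emph{twins} if $N[u]=N[u']$; in particular, every vertex is its own twin.

\begin{proposition}\label{prop:minimal}
  Let $X$ be a minimal association set. For every vertex $v$, some vertex of $N[v]$ has no twin in $X$.
\end{proposition}
\begin{proof}
  There is a vertex $c\in N[v]\setminus X$, since otherwise $v$ could be dropped from $X$ and would become an isolated vertex. A twin of $c$ in $X$ could also be dropped, since it would just join the clique of $G-X$ that contains $c$.
\end{proof}

A \emph{list} $L$ is a sequence of vertices, with repetitions allowed. Let $L(u)$ be the number of times that $u$ occurs in $L$, and let $L(U)=\sum_{u\in U}L(u)$. Adapting a term from \cite{fjs}, we call a nonempty list \emph{$\rho$-good} if
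\[
  L(X)\le \rho\, L(Y)
\]
for every minimal association set $X$ and every association set $Y$.

\section{The approximation algorithm}\label{sec:alg}

\begin{lemma}\label{lem:exchange}
  A graph that is not a cluster graph has a $2.5$-good list with three or five entries.
\end{lemma}
\begin{proof}
  Take an induced path $avb$, and let $P=\{a,v,b\}$. If every vertex of $N[v]$ has a twin in $P$, let $L=(a,v,b)$. A minimal association set contains at most two entries by Proposition~\ref{prop:minimal}, and every association set contains at least one.

  Otherwise, some neighbor $c$ of $v$ has no twin in $P$; in particular, $c\notin P$. If $c$ is adjacent to both $a$ and $b$, let $t=v$. If not, we may assume by symmetry that $c$ is nonadjacent to $b$, and we let $t=a$. In both cases, replacing $t$ by $c$ in $P$ gives another induced $P_3$, namely $acb$ or $cvb$.

  There is also a vertex $x$ such that $\{t,c,x\}$ induces a $P_3$. If $t$ and $c$ are nonadjacent, take $x=v$. If they are adjacent, take a vertex in exactly one of $N[t]$ and $N[c]$, which exists because they are not twins.

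  Let $L=(a,v,b,c,x)$. Its entries are the two vertices of $P\setminus\{t\}$ and the three vertices $t,c,x$. If an association set $Y$ contains one of the former two, then $L(Y)\ge2$, because $Y$ also contains one of the latter three. If it contains neither, then it must contain both $t$ and $c$. Thus $Y$ always contains at least two of the five entries, and $L$ is $2.5$-good.
\end{proof}

The algorithm is given in Fig.~\ref{fig:alg}. It maintains nonnegative vertex weights $w$, which are initially all equal.

\begin{figure}[ht]
  \centering
  \fbox{\parbox{0.92\linewidth}{\small
    \textbf{Algorithm} \textsc{associate}$(G,w)$\\
    \textsc{Input}: a graph $G$ with nonnegative vertex weights $w$.\\
    \textsc{Output}: a minimal association set of $G$.\\[2mm]
    1.\quad \textbf{if} $G$ is a cluster graph \textbf{then return} $\emptyset$;\\
    2.\quad find a $\rho$-good list $L$ of $G$;\\
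    3.\quad choose an entry $z$ of $L$ that minimizes $\varepsilon=w(z)/L(z)$;\\
    4.\quad $w'(u)\leftarrow w(u)-\varepsilon L(u)$ for every vertex $u$;\\
    5.\quad $X'\leftarrow$ \textsc{associate}$(G-z,w')$;\\
    6.\quad \textbf{if} $X'$ is an association set of $G$ \textbf{then return} $X'$ \textbf{else return} $X'\cup\{z\}$.
  }}
  \caption{The approximation algorithm.}
  \label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:ratio}
  Algorithm \textsc{associate} returns a minimal association set $X$ such that $w(X)\le\rho\,w(Y)$ for every association set $Y$.
\end{theorem}
\begin{proof}
  We use induction on the number of vertices; the claim is clear when the algorithm returns in step~1. The choice of $z$ gives $w'\ge0$ and $w'(z)=0$. By induction, $X'$ is a minimal association set of $G-z$, so $X$ is an association set of $G$. No vertex of $X'$ can be dropped from $X$, because it could then be dropped from $X'$ in $G-z$. The vertex $z$ is added only when necessary. Hence $X$ is minimal, and $L(X)\le\rho\,L(Y)$. Since $Y\setminus\{z\}$ is an association set of $G-z$, induction also gives $w'(X)=w'(X')\le\rho\,w'(Y)$. Therefore,
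  \[
    w(X)=w'(X)+\varepsilon L(X)\le\rho\,w'(Y)+\varepsilon\rho\,L(Y)=\rho\,w(Y).\qedhere
  \]
\end{proof}

\section{An efficient implementation}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Use Lemma~\ref{lem:exchange} in step~2; the ratio follows from Theorem~\ref{thm:ratio}. Each recursive call removes a vertex, so it suffices to spend $O(m+n)$ time per call.

  For steps~1 and~6, compute the components and check whether every vertex is adjacent to the rest of its component. If a vertex $a$ fails this check in step~1, a breadth-first search from $a$ finds an induced path $avb$. Mark the three sets $N[a]$, $N[v]$, and $N[b]$. One pass through the adjacency list of a vertex then tells whether it has a twin in $\{a,v,b\}$. Thus $c$, if it exists, is found in linear time, and so is $x$.

  No vertex occurs more than twice in $L$. If all weights start at $2^n$, they therefore remain integers of $O(n)$ bits. A call changes at most five weights, using a constant number of comparisons, subtractions, and shifts, which take $O(n)$ time.
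\end{proof}

\section{Improving the ratio to two}\label{sec:two}
We now construct a $2$-good list. For an association set $Y$, let $\sigma_Y(L)$ be the number of entries of $L$ outside $Y$ minus the number of entries in $Y$. For a nonempty vertex set $A$, let $s_Y(A)=-1$ if $A\subseteq Y$, and $s_Y(A)=1$ otherwise.

A vertex of a graph is \emph{universal} if it is adjacent to all the other vertices. Deleting all universal vertices leaves a graph with no universal vertex, because both ends of every non-edge survive.

\begin{lemma}\label{lem:recursion}
  Let $v$ be a vertex of $G$, and let $S$ be a nonempty subset of $N[v]$ in which no two distinct vertices are twins in $G$. There is a list $L_S$ with at most $2|S|-1$ entries that contains every vertex of $S$ and satisfies $\sigma_Y(L_S)\le s_Y(S)$ for every association set $Y$.
\end{lemma}
\begin{proof}
  For any vertex $x$ of $G$, the list $L_{\{x\}}=(x)$ has these properties. We proceed by induction and assume $|S|\ge2$. We will find disjoint nonempty sets $Z,A_1,B_1,\dots,A_r,B_r$, with $r\ge1$, such that
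  \begin{itemize}
  \item[(i)] either they partition $S$, or $Z$ is a single vertex outside $S$ and the others partition $S$; and
  \item[(ii)] for each $i$, any $a\in A_i$, $b\in B_i$, and $z\in Z\cup A_1\cup\dots\cup A_{i-1}$ induce a $P_3$.
  \end{itemize}

  If $S$ is a clique, take a vertex $x$ that lies in the closed neighborhoods of some but not all vertices of $S$. It exists because these vertices are not twins, and it is outside $S$. Let $r=1$, $Z=\{x\}$, $A_1=S\cap N[x]$, and $B_1=S\setminus N[x]$.

  If $S$ is not a clique, let $Z$ be the set of universal vertices of $G[S]$. If there are none, then $v\notin S$, and we let $Z=\{v\}$ instead. Let $W_1=S\setminus Z$, which is nonempty. As long as $W_i$ is nonempty, choose a vertex $u$ of maximum degree in $G[W_i]$, and define
  \begin{align*}
    C_i&=W_i\cap N[u], & A_i&=\{\text{universal vertices of }G[C_i]\},\\
    B_i&=W_i\setminus C_i, & W_{i+1}&=C_i\setminus A_i.
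  \end{align*}
  We have $u\in A_i$. No $G[W_i]$ has a universal vertex, so $B_i\ne\emptyset$. A vertex of $A_i$ has $|C_i|-1$ neighbors in $C_i$, which is already the maximum degree of $G[W_i]$; hence it has no neighbor in $B_i$. Every vertex of $Z\cup A_1\cup\dots\cup A_{i-1}$ is adjacent to all of $W_i$. This proves (i) and (ii).

  Each of the $2r+1$ sets is a singleton or a proper subset of $S$, and so it has a list. Let $L_S$ be the concatenation of these lists. By (i), it contains every vertex of $S$ and has at most $2(|S|+1)-(2r+1)\le2|S|-1$ entries. Moreover,
  \[
    \sigma_Y(L_S)\le s_Y(Z)+\sum_{i=1}^r\bigl(s_Y(A_i)+s_Y(B_i)\bigr).
  \]
  If the $i$th term of the sum is positive, then $Y$ contains neither $A_i$ nor $B_i$, and by (ii) it contains $Z\cup A_1\cup\dots\cup A_{i-1}$. Thus at most one term is positive, and if one is, then $s_Y(Z)=-1$. Hence $\sigma_Y(L_S)\le1$. If $S\subseteq Y$, then every term is $-2$, and $\sigma_Y(L_S)\le-1$.
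\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
  In step~2, choose a vertex $v$ of minimum degree $d$. Let $S\subseteq N[v]$ consist of one vertex from each twin class that meets $N[v]$, and let $L=L_S$. By Proposition~\ref{prop:minimal}, a minimal association set $X$ misses a vertex of $S$. With $\sigma_Y(L)\le1$, this gives
  \[
    L(X)\le|L|-1\le2L(Y)
  \]
  for every association set $Y$. So $L$ is $2$-good, and Theorem~\ref{thm:ratio} applies.

  For the running time, build the adjacency matrix once, in $O(n^2)$ time, with ones on the diagonal. If the current graph has $n'$ vertices, then $(d+1)n'\le2m+n$ by the choice of $v$. It thus suffices to construct $L$ in $O((d+1)n')$ time. Radix sorting the $d+1$ rows of $N[v]$, restricted to the current vertices, finds $S$ within this bound.

  The recursion breaks $S$ into singletons by splitting a part into two nonempty parts, at most $d$ times in all. We maintain the degree of each vertex within its own part. A split into $A$ and $B$ needs $O(|A||B|)$ time for the update. This is $O(d^2)$ in total, because each pair is separated once. The degrees identify cliques, universal vertices, and vertices of maximum degree, and comparing two rows finds $x$. All this takes $O(n')$ time per split. The other steps are implemented as in Section~\ref{sec:time}.

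  Finally, for unweighted input, integers of $O(\log n)$ bits suffice. Start with all weights equal to $2n^2$, and round $\varepsilon$ down after choosing $z$. Then $w'\ge0$ and $w'(z)<L(z)<2n$, so the induction of Theorem~\ref{thm:ratio} loses an additive term smaller than $2n$ for each removed vertex. Hence $2n^2|X|<2\cdot2n^2|Y|+2n^2$. As $|X|$ and $|Y|$ are integers, $|X|\le2|Y|$.
\end{proof}

{\small
\begin{thebibliography}{9}

\bibitem{adfh}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh.
A tight approximation algorithm for the cluster vertex deletion problem.
\emph{Mathematical Programming}, 197(2):1069--1091, 2023. arXiv:2007.08057.

\bibitem{fvst}
M.~Aprile, M.~Drescher, S.~Fiorini, and T.~Huynh.
A simple $7/3$-approximation algorithm for feedback vertex set in tournaments.
arXiv:2008.08779, 2020.

\bibitem{bbfr}
R.~Bar-Yehuda, K.~Bendel, A.~Freund, and D.~Rawitz.
Local ratio: A unified framework for approximation algorithms.
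\emph{ACM Computing Surveys}, 36(4):422--463, 2004.

\bibitem{bsy}
A.~Ben-Dor, R.~Shamir, and Z.~Yakhini.
Clustering gene expression patterns.
\emph{Journal of Computational Biology}, 6(3/4):281--297, 1999.

\bibitem{fan}
C.~Fan.
A $5/2$-approximation for weighted ultrametric embedding with outliers.
arXiv:2609.35235, 2026.

\bibitem{fjs}
S.~Fiorini, G.~Joret, and O.~Schaudt.
Improved approximation algorithms for hitting 3-vertex paths.
\emph{Mathematical Programming}, 182:355--367, 2020. Preliminary version in IPCO 2016. arXiv:1808.10370.

\bibitem{ly}
J.~M. Lewis and M.~Yannakakis.
The node-deletion problem for hereditary properties is NP-complete.
\emph{Journal of Computer and System Sciences}, 20(2):219--230, 1980.

\bibitem{tz}
J.~Tu and W.~Zhou.
A factor 2 approximation algorithm for the vertex cover $P_3$ problem.
\emph{Information Processing Letters}, 111(14):683--686, 2011.

\bibitem{ywc}
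J.~You, J.~Wang, and Y.~Cao.
Approximate association via dissociation.
\emph{Discrete Applied Mathematics}, 219:202--209, 2017. arXiv:1510.08276.

\end{thebibliography}
}
\end{document}
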